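\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{On the universality of asymptotic shapes\\ in parabolic predator--prey systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

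\begin{abstract}
We study the diffusive Lotka--Volterra predator--prey system with Neumann boundary conditions and positive coefficients that are periodic in time and independent of space. We prove that every pair of positive continuous functions is, up to an arbitrarily small error, the profile of a stable solution which is periodic and exponentially attracting modulo the isometries of the domain. The smooth bounded domain, the period and the diffusion rates are arbitrary, and the rates may be equal. Thus the asymptotic foliated Schwarz symmetry of competitive and cooperative systems has no predator--prey counterpart, which answers a question of Salda\~na and Weth. The main step shows that the period maps approximate every continuous equivariant map on compact sets of generic data. A related result is obtained for Dirichlet conditions.
\end{abstract}

\section{Introduction}

Which spatial profiles can a predator and its prey display in the long run, if their habitat changes with the seasons but is the same at every point? We study this question for the Lotka--Volterra system
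\begin{equation}\label{LV}
\begin{aligned}
(u_1)_t-\mu_1\Delta u_1&=a_1(t)u_1-b_1(t)u_1^2-\alpha_1(t)u_1u_2,&&x\in\Omega,\ t>0,\\
(u_2)_t-\mu_2\Delta u_2&=-a_2(t)u_2-b_2(t)u_2^2+\alpha_2(t)u_1u_2,&&x\in\Omega,\ t>0,\\
\partial_\nu u_1=\partial_\nu u_2&=0,&&x\in\partial\Omega,\ t>0.
\end{aligned}
\end{equation}
We fix once and for all a bounded domain $\Omega\subset\R^N$, $N\ge1$, with $C^\infty$ boundary, diffusion rates $\mu_1,\mu_2>0$ and a period $T>0$. The coefficients describe birth or death, saturation and predation, and we require that
\begin{equation}\label{coef}
a_i,\ b_i,\ \alpha_i\ \text{ are smooth, positive and $T$-periodic for }i=1,2.
\end{equation}
For constant coefficients, positive solutions become spatially homogeneous, see e.g.\ \cite{Ha}. In general, the asymptotic shape of a bounded solution $u=(u_1,u_2)$ is described by the set $\omega(u)$ of uniform limits of $u(\cdot,t_n)$ along sequences $t_n\to\infty$.

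Suppose for a moment that $\Omega$ is a ball or an annulus, $N\ge2$, and that the two coupling terms have the \emph{same} sign. Salda\~na and Weth \cite{SW} proved that a single reflection inequality for the initial data then forces all elements of $\omega(u)$ to be foliated Schwarz symmetric, however the coefficients depend on time. This means that both components are symmetric about a common axis and monotone in the polar angle. For Dirichlet conditions see \cite{Sa}. The asymptotic shape for predator--prey systems, under either boundary condition, was posed as an open problem in \cite[Remark 6.1(iii)]{SW}. We show that here \emph{every} shape occurs, and that it occurs in a stable way.

Some notation is needed. We place the barycenter of $\Omega$ at the origin, so that $G:=\{\gamma\in O(N):\gamma\Omega=\Omega\}$ is the isometry group of $\Omega$. It acts by $\gamma f:=f\circ\gamma^{-1}$ on $X:=C(\oO)$ and on $Y:=X\times X$, which carry the maximum norm. Let $Y_+\subset Y$ be the set of pairs that are positive on $\oO$. We call $w\in Y$ \emph{asymmetric} if $\gamma w\ne w$ for all $\gamma\in G\setminus\{\id\}$, and a map \emph{equivariant} if it commutes with $G$. Since constant data remain constant, some initial data must be excluded. We work with an explicit invariant set $\cO\subset Y_+$, defined in \eqref{defO}, which depends only on $\Omega,\mu_1,\mu_2,T$. It is open and dense, and random data belong to it almost surely (Lemma~\ref{generic}). Our main result reads as follows.

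\begin{theo}\label{main}
Let $z\in Y_+$, $\eps>0$, and let $\mathfrak m$ be a Borel probability measure on $\cO$. Then there are coefficients satisfying \eqref{coef}, a positive solution $u^*$ of \eqref{LV} and $\gamma_*\in G$ with $|\gamma_*-\id|<\eps$ such that:
\begin{itemize}
\item[(i)] $\|u^*(0)-z\|<\eps$, and for all $t\ge0$ the pair $u^*(t)$ is asymmetric and $u^*(t+T)=\gamma_*u^*(t)$;
\item[(ii)] $u^*$ is Lyapunov stable in $Y$;
\item[(iii)] there is an open neighborhood $\mathcal U$ of $u^*(0)$ with $\mathfrak m(\mathcal U)>1-\eps$ such that every solution $u$ starting in $\mathcal U$ satisfies
\[
\|u(t)-\gamma u^*(t)\|\le C\,2^{-t/T}\qquad\text{for all }t\ge0,
\]
with some $\gamma\in G$ and $C>0$ depending on $u$.
\end{itemize}
\end{theo}

If $G$ is finite and $\eps$ is small, $u^*$ is simply an exponentially stable $T$-periodic solution. If $\Omega$ is a ball or an annulus, Lemma~\ref{generic} provides data $w\in\cO$ which are $C^1$-close to $(e^{\pm x_1},e^{\pm x_1})$. These satisfy the reflection inequalities of \cite{SW}, with any choice of signs. Taking $\mathfrak m=\delta_w$, we obtain a bounded solution starting at $w$ for which no element of $\omega(u)$ has any symmetry at all. The profiles at the times $kT$ can, for instance, have as many local maxima as we wish.

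Theorem~\ref{main} rests on the following more general fact. It says that, on generic data, equivariance is the only constraint on the period map $\Phi:u(0)\mapsto u(T)$ which is visible in the uniform norm.

\begin{theo}\label{universal}
Let $K\subset\cO$ be compact and $G$-invariant, let $\Psi:K\to Y_+$ be continuous and equivariant, and let $\eps>0$. Then there are coefficients satisfying \eqref{coef} whose period map $\Phi$ satisfies $\|\Phi(w)-\Psi(w)\|<\eps$ for all $w\in K$.
\end{theo}

The elements of $\cO$ are asymmetric, so $\Psi$ can be prescribed freely at one point. Hence \eqref{LV} is approximately controllable from every $w\in\cO$ to every $z\in Y_+$, in the arbitrarily short time $T$, by controls which have no spatial structure.

We next turn to Dirichlet conditions. The class of systems in \cite[Remark 6.1(iii)]{SW} allows the growth rates to depend on $|x|$. We use this freedom only in a thin boundary layer.

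\begin{theo}\label{dirichlet}
Let $\Omega$ be convex and let $z,\eps,\mathfrak m$ be as in Theorem~\ref{main}. There are coefficients satisfying \eqref{coef} and $G$-invariant functions $\varphi,V\in C^\infty(\oO)$, with $\varphi>0$ in $\Omega$, $\varphi=0$ on $\partial\Omega$, and $\varphi=1$, $V=0$ where $\dist(x,\partial\Omega)>\eps$, such that the following holds. Add $\mu_iV(x)u_i$ to the right-hand side of the $i$-th equation in \eqref{LV} and impose homogeneous Dirichlet conditions. Then, for all $w$ in an open set of $\mathfrak m$-measure greater than $1-\eps$, the solution with $u(0)=\varphi w$ is bounded, satisfies $\dist(u(kT)/\varphi,Gz)<\eps$ for all $k\ge1$, and has only asymmetric limit profiles.
\end{theo}

We are not aware of an earlier result which prescribes the asymptotic shape in a fixed two-species model by spatially constant coefficients. The closest work on \eqref{LV} is due to Dancer \cite{Da}, who showed that diffusion can destabilize a homogeneous periodic solution. Liang and Zhao \cite{LZ} recently gave general criteria for this Turing instability in periodic predator--prey systems. That mechanism requires $\mu_1\ne\mu_2$ and plays no role here. Complicated dynamics and prescribed patterns have been realized in parabolic problems by Pol\'a\v cik \cite{Po}, Vakulenko \cite{Va} and Vakulenko et al.\ \cite{VSRG}, with the help of specially designed functions of $x$ in the equations or the data. The computational universality in \cite{CR} uses many components and nearly homogeneous states. Small-time controllability of heat equations by multiplicative controls is known when the controls have suitable spatial profiles \cite{DPU}. Finite-dimensional relatives of Theorem~\ref{universal} appear in \cite{AS,DC,LLS}.

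The proof has three ingredients. First, the Volterra cycles of very high energy generate all area preserving affine maps of the logarithmic densities. This is the only place where the predator--prey sign is used. It lets us treat one component as a passive memory $q$ and the other as a register, to which polynomials in $q$ can be added. The use of a register, and of a single nonlinearity to produce squares, is borrowed from the theory of narrow neural networks \cite{KL}. Second, two components leave no room for storing intermediate results. We overcome this by analyticity in time: whatever could have been added to the register at an earlier time can still be added, in diffused form, during an arbitrarily short later interval. Third, a rigidity lemma shows that the resulting algebra determines the memory and the position $x$ up to an isometry of $\Omega$. The theorems of Stone--Weierstrass and Nachbin then apply.

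Section~\ref{s:prel} contains notation and the definition of $\cO$. The three ingredients are developed in Sections~\ref{s:kin}, \ref{s:scalar} and \ref{s:rigid}. Theorems~\ref{universal} and \ref{main} are proved in Section~\ref{s:proof}, and Theorem~\ref{dirichlet} in Section~\ref{s:other}, which also lists some remaining questions. The appendix shows that $\cO$ is large.

\section{Preliminaries}\label{s:prel}

After rescaling time we have $\mu_1=1$. We put $\mu:=\mu_2$ and $\tau_0:=T/16$. Let $H_t$ be the Neumann heat semigroup on $X$. For $t>0$ its kernel $k_t$ is smooth and positive on $\oO\times\oO$, the operator $H_t$ is compact, injective and equivariant, it depends analytically on $t$ in the operator norm, and $H_tf$ is real analytic in $\Omega$. We write
\[
q_t:=H_{\mu t}q,\qquad \bH_t(p,q):=(H_tp,q_t).
\]

Unless stated otherwise, $C^1$ maps $F$ between open subsets of Banach spaces carry the topology of uniform convergence of $(F(w),DF(w)h)$ on compact sets of pairs $(w,h)$. A \emph{limit} of maps from some class is an element of the closure of that class. Composition is continuous in each factor, and sequentially continuous in both factors jointly.

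Let $\cD:=\{f\in C^2(\oO):\partial_\nu f=0\}$. Near $\partial\Omega$ we use normal coordinates $(x',r)$ with $r=\dist(x,\partial\Omega)$. Let $\widehat\Omega$ denote $\oO$ with the smooth structure in which $(x',r^2)$ are boundary coordinates. Smooth functions on $\widehat\Omega$ belong to $\cD$. Conversely, the formula
\[
\frac{\partial f}{\partial(r^2)}=\frac12\int_0^1f_{rr}(x',\theta r)\,d\theta\qquad(f\in\cD)
\]
shows that $\cD$ is continuously included in $C^1(\widehat\Omega)$. By an \emph{embedding} we mean a $C^1$ embedding $\widehat\Omega\to\R^m$ with components in $\cD$. Embeddings form an open subset of $\cD^m$, and the components of an embedding generate a dense unital subalgebra of $X$.

\begin{lemma}\label{dense}
Let $t>0$. Let $S$ be either $H_tA$ for a dense subspace $A\subset X$, or the span of $\{k_t(\cdot,y):y\in\Omega\}$. Then $S$ contains the components of an embedding, and every $2$-jet at a point of $\Omega$ is attained by an element of $S$.
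\end{lemma}

\begin{proof}
In both cases the $C^2$-closure of $S$ contains $H_tX$, hence all Neumann eigenfunctions, and hence $H_sX$ for every $s>0$. If $f\in\cD$ is smooth, then $H_sf\to f$ in $C^2(\oO)$ as $s\to0$ by Schauder theory \cite[Theorem IV.5.3]{LSU}. So the closure contains all smooth elements of $\cD$. The claims follow from Whitney's embedding theorem and the finite dimension of the space of jets.
\end{proof}

We call $q\in X$ \emph{resolving} if, for some $m$,
\begin{equation}\label{defE}
E(q):=\bigl(H_{\tau_0}[(q_{\tau_0})^j]\bigr)_{j=1}^m
\end{equation}
is an embedding. The set $\cR$ of resolving functions is open and invariant, and so is
\begin{equation}\label{defO}
\cO:=\{(e^p,e^q):\ p\in X,\ q\in\cR,\ q_{3\tau_0}\in\cR\}.
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{generic}
Let $h_1,h_2,\ldots\in C^\infty(\oO)$ span a dense subspace of $X$. Let $\xi_n$ be independent real random variables with densities such that $h=\sum\xi_nh_n$ converges in $X$ almost surely. Then, for every $(p,q)\in Y$, we have $(e^p,e^{q+h})\in\cO$ almost surely. In particular, this holds for some $h$ of arbitrarily small $C^1$ norm, and $\cO$ is dense in $Y_+$.
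\end{lemma}

It is convenient to admit rougher coefficients. If the coefficients are bounded and $b_i,\alpha_i\ge0$, the maximum principle bounds first $u_1$ and then $u_2$ on finite time intervals. So solutions with data in $Y_+$ are global and positive. A \emph{step map of duration $t$} is the map $u(0)\mapsto u(t)$ on $Y_+$ for piecewise constant coefficients with $b_i,\alpha_i\ge0$ and $\int_0^ta_i>0$. Here $a_i$ may change sign. Step maps are equivariant, and their compositions with each other and with the maps $\bH_s$ are step maps.

\begin{lemma}\label{smooth}
Let $\Phi$ be a step map of duration $T$. There are period maps $\Phi_n$ of coefficients satisfying \eqref{coef} such that $\Phi_n\to\Phi$ and $D\Phi_n\to D\Phi$ in norm, uniformly on bounded subsets of $Y_+$, as maps into $C^1(\oO)^2$.
\end{lemma}

\begin{proof}
Extend the coefficients periodically, mollify them, and add $1/n$ to $b_i$ and $\alpha_i$. The new coefficients converge boundedly almost everywhere. Duhamel's formula and Gronwall's inequality give convergence in $Y$ of the solutions and their linearizations, uniformly on $[0,T]$. Convergence in $C^1$ at time $T$ then follows from $\|H_t\|_{X\to C^1}\le C(1+t^{-1/2})$. Finally, multiply each $u_i$ by the smooth positive periodic function of $t$ which equals $1$ at $t=0$ and turns $a_i$ into its positive mean value. This preserves the period map and the positivity of $b_i,\alpha_i$.
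\end{proof}

\section{A kinetic lemma and related approximations}\label{s:kin}

In the variables $(p,q)=(\log u_1,\log u_2)$, the kinetic part of \eqref{LV} is
\begin{equation}\label{ode}
p'=a_1-b_1e^p-\alpha_1e^q,\qquad q'=-a_2-b_2e^q+\alpha_2e^p .
\end{equation}
A \emph{kinetic map} is a solution map of \eqref{ode} over a finite interval, for piecewise constant $a_i\in\R$ and $b_i,\alpha_i\ge0$. The closure $\Gamma$ of the kinetic maps in $C^1_{\rm loc}(\R^2,\R^2)$ is a semigroup. It contains the translations and the logistic maps
\[
L_b(p,q)=(\ell_b(p),q),\qquad \ell_b(p)=\log\frac{(1+b)e^p}{1+be^p},\qquad b\ge0.
\]
We write $L=L_1$ and $\ell=\ell_1$, so that
\begin{equation}\label{ell}
\ell(p)=\tfrac12p-\tfrac18p^2+O(p^3),\qquad \ell'(p)=(1+e^p)^{-1}.
\end{equation}

\begin{lemma}\label{kinetic}
$\Gamma$ contains every affine map with determinant in $[0,1]$. Moreover, the identity is a limit of kinetic maps for which $\int a_1\to\infty$ and $\int a_2\to\infty$.
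\end{lemma}

\begin{proof}
Fix $r>0$ and let $\mathcal F^\theta$ be the flow of $p'=r-e^q$, $q'=e^p-1$. It has the Hamiltonian $\mathcal E=F_1(p)+F_r(q)$, where $F_c(x)=e^x-cx-c+c\log c\ge0$. The period $\Pi(h)$ of the orbit $\{\mathcal E=h\}$ is the derivative of the enclosed area. Hence (compare \cite{Ro})
\[
\Pi(h)=\int_0^{h/2}\bigl[\varrho_1(s)\varrho_r(h-s)+\varrho_r(s)\varrho_1(h-s)\bigr]ds,
\qquad \varrho_c(s):=\sum_{F_c(x)=s}\frac1{|F_c'(x)|}.
\]
The function $\varrho_c$ is integrable near $0$. As $s\to\infty$, the two roots of $F_c(x)=s$ satisfy $x\sim-s/c$ and $e^x\sim s$. Thus $\varrho_c(s)\to1/c$ and $\varrho_c'(s)=-\sum F_c''/|F_c'|^3=O(s^{-2})$, and therefore
\[
\Pi'(h)=\varrho_1(h/2)\varrho_r(h/2)+O(1/h)\to1/r\qquad\text{as }h\to\infty.
\]
Let $w_n=(-n,-n)$, $h_n=\mathcal E(w_n)$ and $w=(p,q)$. Then $\mathcal E(w_n+w)-h_n\to-p-rq$, and so
\[
\theta_n(w):=\Pi(h_n)-\Pi(\mathcal E(w_n+w))\to p/r+q\qquad\text{in }C^1_{\rm loc}.
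\]
The vector field at $w_n+w$ tends to $(r,-1)$ in $C^1_{\rm loc}$. Consequently the kinetic maps
\begin{equation}\label{loop}
w\mapsto\mathcal F^{\Pi(h_n)}(w_n+w)-w_n=\mathcal F^{\theta_n(w)}(w_n+w)-w_n
\end{equation}
converge to $w+(p/r+q)(r,-1)$. This shows that
\[
M_r:=\begin{pmatrix}2&r\\-1/r&0\end{pmatrix}\in\Gamma\qquad\text{for all }r>0.
\]
The matrix $M_rM_s$ has determinant $1$ and trace $4-r/s-s/r$. For $s=(2+\sqrt3)r$ the trace vanishes, so $(M_rM_s)^4=I$. This proves the last claim, because $\int a_1=r\Pi(h_n)$ and $\int a_2=\Pi(h_n)$ in \eqref{loop}. It also shows that $M_r^{-1}\in\Gamma$. Now
\[
(M_r^{-1}M_{2r})(M_s^{-1}M_{2s})^{-1}=\begin{pmatrix}1&0\\2/r-2/s&1\end{pmatrix}\qquad(r,s>0),
\]
and conjugation by $M_1$ turns the lower unipotent matrices into the upper ones. Hence $SL_2(\R)\subset\Gamma$. Conjugating $L_b$ by $\operatorname{diag}(\delta,1/\delta)$ gives $(\ell_b(\delta p)/\delta,q)$, which tends to $(p/(1+b),q)$ as $\delta\to0$. So all determinants in $(0,1]$ occur, and singular affine maps are limits of these maps.
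\end{proof}

Maps of the plane act pointwise on $Y$. A \emph{word of duration $t>0$} is a finite composition $W=(W_1,W_2):Y\to Y$ of affine maps of the plane with positive determinant, of copies of $L$, and of maps $\bH_s$ whose times add up to $t$. Note that in a word the heat flow acts linearly on $(p,q)$ and area may be expanded. For a constant $c\in\R$ we define
\[
R_c:X\to Y_+,\qquad R_c(y):=(e^{c+y},e^{c-y}).
\]

\begin{lemma}\label{words}
If $W$ is a word of duration $t$, then $(e^p,e^q)\mapsto R_c(W_1(p,q))$ is a limit of step maps of duration $t$.
\end{lemma}

\begin{proof}
We use logarithmic variables, in which pure diffusion is the map $\bH_s^{\log}(p,q)=(\log H_se^p,\log H_{\mu s}e^q)$. Let $\mathcal C_t$ consist of the finite compositions of elements of $\Gamma$ and of maps $\bH^{\log}_s$ with total time $t$.

For $t>0$, every element of $\mathcal C_t$ is a limit of step maps of duration $t$. To see this, replace the elements of $\Gamma$ by kinetic maps, and insert a kinetic map close to the identity which makes both integrals $\int a_i$ positive. Then run each kinetic map $1/\delta$ times faster, and shorten a diffusion interval by the time that this takes. An accelerated piece is equivalent to \eqref{LV} with the original coefficients and diffusion rates $\delta\mu_i$. As $\delta\to0$, we have $\bH_{\delta s}\to I$ uniformly on compact sets. By Duhamel's formula and Gronwall's inequality, the solutions and their linearizations converge to those of \eqref{ode}, uniformly for data in compact sets.

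Let $S_M$ denote multiplication by $M>0$. If $A$ is affine with $\det A>0$, then $AS_M=S_{M'}A'$ for some $M'>0$ and some affine $A'$ with $\det A'=1$. Moreover,
\begin{align*}
L\,S_M&=S_M\operatorname{diag}(1/M,M)\,L\,\operatorname{diag}(M,1/M),\\
\bH_sS_M&=\lim_{\delta\to0}S_{M/\delta}\,\bH_s^{\log}\,S_\delta ,
\end{align*}
since $\bH^{\log}_s$ fixes $0$ and has derivative $\bH_s$ there. By Lemma~\ref{kinetic} and induction on its length, $W$ is a limit of maps $S_M\Phi$ with $M>0$ and $\Phi\in\mathcal C_t$. Finally, $(p,q)\mapsto(c+Mp,c-Mp)$ is singular and thus belongs to $\Gamma$ for every $M$.
\end{proof}

\section{The scalar control problem}\label{s:scalar}

We now consider words which let the second component diffuse freely. Fix an open set $\cN\subset X$. For $0\le s<t$, let $\cP(s,t)$ be the closure of the set of maps $F:X\times\cN\to X$ for which there is a word $W$ of duration $t-s$ with
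\[
W(p,q_s)=(F(p,q),q_t)\qquad\text{for all }p\in X,\ q\in\cN.
\]
We compose such maps in the variable $p$, keeping $q$ fixed. Then $H_{t-s}\in\cP(s,t)$ and $\cP(r,t)\circ\cP(s,r)\subset\cP(s,t)$.

A family $(F_t)_{t>\sigma}$ of $C^1$ maps $X\times\cN\to X$ is \emph{available after $\sigma\ge0$} if it is continuous in $t$ and
\[
F_t\circ H_{t-s}\in\cP(s,t)\qquad\text{whenever }\sigma\le s<t.
\]
A family $(g_t)_{t>\sigma}$ of $C^1$ maps $\cN\to X$ is \emph{writable after $\sigma$} if both families $p\pm g_t(q)$ are available after $\sigma$. It is \emph{analytic} if, for each compact $K\subset\cN\times X$, the function $t\mapsto(g_t(q),Dg_t(q)h)$ is real analytic with values in $C(K,Y)$.

\begin{lemma}\label{algebra}
The families writable after $\sigma$ form an algebra which contains $1$ and $q_t$. If $g^1,\dots,g^m$ belong to it and $F\in C^1(\R^m)$, then so does $F(g^1,\dots,g^m)$. If $g$ is writable, then $\ell'(g_t(q))\,p$ is available.
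\end{lemma}

\begin{proof}
A continuous family which is, for each $t$, a limit of available families is available. Compositions of available families are available as well: for $s<r<t$ we have $F_t\circ H_{t-r}\circ F'_r\circ H_{r-s}\in\cP(s,t)$, and we let $r\uparrow t$. By the definition of a word, the families
\[
kp+c+c'q_t\quad(k>0,\ c,c'\in\R),\qquad \ell(p),\qquad -\ell(-p)
\]
are available. The last one comes from conjugating $L$ by $-I$. Hence the writable families form a vector space containing $1$ and $q_t$. If $g$ is writable, then by \eqref{ell}
\[
2\delta^{-2}\bigl[\ell(\delta g+\delta^2p)-\tfrac12\delta g\bigr]\to p-\tfrac14g^2\qquad\text{as }\delta\to0,
\]
and the left-hand side is available. With $-\ell(-\,\cdot)$ in place of $\ell$ we get $p+\frac14g^2$. So squares, and therefore products, are writable. The claim about $F$ follows by polynomial approximation in $C^1_{\rm loc}$. Finally, $\delta^{-1}[\ell(g+\delta p)-\ell(g)]\to\ell'(g)p$.
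\end{proof}

The next lemma is the substitute for additional components.

\begin{lemma}\label{past}
Let $g=(g^1,\dots,g^m)$ be analytic and writable after $\sigma$, let $r>\sigma$, and let $F\in C^1(\R^m)$. Then the family $(H_{t-r}F(g_r))_{t>r}$ is analytic and writable after $r$.
\end{lemma}

\begin{proof}
Analyticity is inherited from $H_t$. For writability we may assume, by approximation, that $F$ is a polynomial. Then $f:=F(g)$ is analytic and writable. Fix $r\le s<t$. If we add $c_jf_{s_j}$ at the times $s<s_1<\dots<s_n<t$, we find that
\[
H_{t-s}p+\sum_jc_jH_{t-s_j}f_{s_j}(q)\in\cP(s,t)\qquad\text{for all }c_j\in\R.
\]
The function $\theta\mapsto H_{t-\theta}f_\theta$ is analytic on $(\sigma,t)$ in each of the spaces $C(K,Y)$ above. A continuous linear functional which annihilates its values on $(s,t)$ therefore annihilates its value at $r$. By the Hahn--Banach theorem, $\pm H_{t-r}f_r$ is a limit of the sums above.
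\end{proof}

Given finitely many families $(f^j_t)_{t>\sigma}$ of maps from a set $Z$ to $X$, we define the \emph{system generated by them} as the smallest family $(\cA_t)_{t>\sigma}$ of unital algebras of maps $Z\to X$ such that $f^j_t\in\cA_t$ and
\begin{equation}\label{system}
H_{t-s}\cA_s\subset\cA_t\qquad\text{for }\sigma<s<t.
\end{equation}

\begin{coro}\label{trees}
Let $Z=\cN$ and let the generators be analytic and writable after $\sigma$. If $t>\sigma$, $g\in\cA_t^m$ and $F\in C^1(\R^m)$, then the maps
\[
(p,q)\mapsto F(g(q))\qquad\text{and}\qquad(p,q)\mapsto\ell'(F(g(q)))\,H_tp
\]
belong to $\cP(0,t)$.
\end{coro}

\begin{proof}
By Lemmas~\ref{algebra} and \ref{past}, each element of $\cA_t$ is the value at $t$ of an analytic family which is writable after some $r<t$. Hence $\cP(0,t)$ contains the second map and also $H_tp+F(g(q))$. To remove $H_tp$, begin the words with $(p,q)\mapsto(kp,q)$ and let $k\to0$.
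\end{proof}

\section{A rigidity lemma}\label{s:rigid}

The following lemma identifies the points and tangent vectors which a system of algebras fails to separate. It is a time-dependent variant of the principle that diffusion determines the manifold \cite{ABE}. We identify the Lie algebra $\mathfrak g$ of $G$ with the Killing fields of $\R^N$ that are tangent to $\partial\Omega$.

\begin{lemma}\label{rigid}
Let $Z$ be an open subset of a Banach space. Let $(\cA_t)_{\sigma<t\le t_*}$ be unital algebras of $C^1$ maps $Z\to\cD$ which satisfy \eqref{system}. Suppose that $\cA_t(\zeta):=\{g(\zeta):g\in\cA_t\}$ is dense in $X$ for all $t$ and $\zeta$.
\begin{itemize}
\item[(a)] Let $x,x'\in\oO$ and $g(\zeta)(x)=g(\zeta')(x')$ for all $g\in\cA_{t_*}$. Then there is $\gamma\in G$ with $x'=\gamma x$ and $g(\zeta')=\gamma g(\zeta)$ for all $g\in\cA_t$, $t<t_*$.
\item[(b)] Let $x\in\Omega$, $\xi\in\R^N$ and $[Dg(\zeta)h](x)+\xi\cdot\nabla g(\zeta)(x)=0$ for all $g\in\cA_{t_*}$. Then there is $\Xi\in\mathfrak g$ with $\xi=-\Xi(x)$ and $Dg(\zeta)h=\Xi\cdot\nabla g(\zeta)$ for all $g\in\cA_t$, $t<t_*$.
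\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t<t_*$ and $g\in\cA_t$. Apply the hypothesis to $H_{t_*-t}(g^{2n})$, take $2n$-th roots and let $n\to\infty$. Since the heat kernel is positive, we obtain $\|g(\zeta)\|=\|g(\zeta')\|$. Thus $g(\zeta')\mapsto g(\zeta)$ is well defined and extends to an automorphism of the algebra $X$. It has the form $f\mapsto f\circ\psi_t$ with a homeomorphism $\psi_t$ of $\oO$, and $\psi_t(\Omega)=\Omega$ by invariance of domain. From \eqref{system} we get
\begin{equation}\label{intertwine}
(H_{t-s}f)\circ\psi_t=H_{t-s}(f\circ\psi_s)\qquad\text{for }f\in X,\ s<t<t_*.
\end{equation}
By Lemma~\ref{dense}, the functions $v(t,\cdot)=H_{t-s}f$ separate points and provide local coordinates in $\Omega$. So \eqref{intertwine} shows first that $\psi$ is jointly continuous, and then, by the implicit function theorem, that it is smooth on $(\sigma,t_*)\times\Omega$. Both $v$ and $v(t,\psi_t(\cdot))$ solve the heat equation, whence
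\[
\nabla v\cdot(\partial_t\psi-\Delta\psi)+D^2v:(I-D\psi\,D\psi^{T})=0 .
\]
As the $2$-jet of $v$ is arbitrary, $D\psi$ is orthogonal and $\partial_t\psi=\Delta\psi$. Hence $\psi_t$ is an affine isometry, and $\partial_t\psi=0$. So $\psi_t=\gamma\in G$ for all $t<t_*$. For $g\in H_{t_*-t}\cA_t$ we now have $g(\zeta')(\gamma x)=g(\zeta)(x)=g(\zeta')(x')$, and thus $x'=\gamma x$.

(b) Fix $t<t_*$ and put $k=k_{t_*-t}(x,\cdot)$ and $k'=\xi\cdot\nabla_xk_{t_*-t}(x,\cdot)$. For $g\in\cA_t^m$ write $f=g(\zeta)$ and $\dot f=Dg(\zeta)h$. The hypothesis, applied to $H_{t_*-t}F(g)$, gives
\begin{equation}\label{identity}
\int_\Omega\bigl[k\,\nabla F(f)\cdot\dot f+k'F(f)\bigr]=0
\end{equation}
for all polynomials $F$, and hence for all $F\in C^1(\R^m)$. By Lemma~\ref{dense} we can enlarge any tuple $g$ so that $f$ is an embedding.

We claim that $\dot f(y)$ is then tangent to $f(\Omega)$ for every $y\in\Omega$. Otherwise there is a $C^1$ function $F_0$ near $f(y)$ which vanishes on $f(\oO)$ and satisfies $\nabla F_0(f(y))\cdot\dot f(y)>0$. Its product $F$ with a nonnegative cutoff function of small support violates \eqref{identity}. It follows that there is a unique vector field $\Xi(t,\cdot)$ on $\Omega$ with $Dg(\zeta)h=\Xi\cdot\nabla g(\zeta)$ for all $g\in\cA_t$.

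For $g\in\cA_s$, both $v=H_{t-s}g(\zeta)$ and $\Xi\cdot\nabla v=H_{t-s}Dg(\zeta)h$ solve the heat equation for $s<t<t_*$. Using $N$ such functions as local coordinates, we see that $\Xi$ is smooth. Moreover,
\[
(\partial_t\Xi-\Delta\Xi)\cdot\nabla v-2D\Xi:D^2v=0 .
\]
As in (a), $D\Xi$ is antisymmetric, so $\Xi$ is a Killing field, and it is independent of $t$. Now \eqref{identity} and an integration by parts yield
\[
\int_{\partial\Omega}k\,(\Xi\cdot\nu)f+\int_\Omega\bigl(k'-\operatorname{div}(k\Xi)\bigr)f=0
\]
for a dense set of $f\in X$. Hence $\Xi\cdot\nu=0$, that is, $\Xi\in\mathfrak g$. In particular $\Xi\cdot\nabla$ commutes with $H_{t_*-t}$. The hypothesis therefore gives $(\Xi(x)+\xi)\cdot\nabla g(\zeta)(x)=0$ for all $g\in H_{t_*-t}\cA_t$, and so $\xi=-\Xi(x)$.
\end{proof}

\section{Proof of the main results for the Neumann problem}\label{s:proof}

The values of the map $R_c$ in Lemma~\ref{words} lie on a hyperbola. General pairs are reached by spatial oscillations, which a short diffusion averages out. Choose $G$-invariant functions $\chi_n^\pm\in C_c^\infty(\Omega;[0,1])$, supported in $\{\pm\sin(n|x|)>0\}$ and equal to $1$ on these sets outside a set of measure $1/n$. Then $\chi_n^\pm\to\frac12$ weakly. For $z\in Y_+$ with $z_1z_2>e^{2c}$ put
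\[
y^\pm(z):=\tfrac12\log\frac{z_1}{z_2}\pm\operatorname{arcosh}\bigl(e^{-c}\sqrt{z_1z_2}\bigr),\qquad
J_n(z):=\chi_n^+y^+(z)+\chi_n^-y^-(z).
\]
We have $\frac12R_c(y^+)+\frac12R_c(y^-)=z$. Outside a set of measure $2/n$, which does not depend on $z$, we also have $R_c(J_n(z))=\chi_n^+R_c(y^+)+\chi_n^-R_c(y^-)$. These maps and their derivatives are locally bounded uniformly in $n$, and the heat kernel is smooth. Hence, for every $\tau>0$,
\begin{equation}\label{readout}
\bH_\tau\circ R_c\circ J_n\to\bH_\tau\qquad\text{on }\{z_1z_2>e^{2c}\},\text{ as maps into }C^1(\oO)^2.
\end{equation}

In view of Lemma~\ref{smooth}, Theorem~\ref{universal} is the case $t=T$ of the next result.

\begin{prop}\label{C0}
Let $t\ge6\tau_0$, and let $K$ and $\Psi$ be as in Theorem~\ref{universal}. Then $\Psi$ is a uniform limit on $K$ of step maps of duration $t$.
\end{prop}

\begin{proof}
\emph{Step 1: functions of the memory.} Take $\cN=\cR$ and let $(\cA_s)_{s>0}$ be generated by $q_s$. Its elements are equivariant. Since the components of \eqref{defE} lie in $\cA_{2\tau_0}$, the algebra $\cA_s(q)$ is dense for $s\ge2\tau_0$ and $q\in\cR$. Let $s>2\tau_0$ and let $C\subset\cR$ be compact and invariant. By Lemma~\ref{rigid}(a) with $\sigma=2\tau_0$ and the injectivity of the heat flow, $\cA_s$ separates the $G$-orbits in $C\times\oO$. The Stone--Weierstrass theorem shows that
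\begin{equation}\label{SW}
\begin{gathered}
\text{every continuous equivariant map $C\to X$}\\
\text{is a uniform limit of elements of $\cA_s$.}
\end{gathered}
\end{equation}

\emph{Step 2: storing both components in the memory.} We write the elements of $K$ in logarithmic variables $w=(p,q)$. Let $\theta_n(x)=\frac12+\frac14\cos(n|x|)$ and
\[
Q_n(p,q):=q_{3\tau_0}+\eta\,\theta_nH_{3\tau_0}p .
\]
By \eqref{defO} we can fix $\eta>0$ such that $Q_n(K)\subset\cR$ for all $n$. By \eqref{SW}, $\theta_n$ is a uniform limit on $K$ of maps $\ell'(g(q))$ with $g\in\cA_{3\tau_0}$. We use Corollary~\ref{trees} and then apply $(p,q)\mapsto(kp,q+\eta p)$ with small $k>0$. This shows that $w\mapsto(0,Q_nw)$ is a uniform limit on $K$ of words of duration $3\tau_0$.

The diameters of the fibers of $Q_n|_K$ tend to zero uniformly. Indeed, let $Q_nw_n=Q_nw_n'$ and $w_n-w_n'\to(p,q)$ along a subsequence. Then $q_{3\tau_0}+\eta\theta_nH_{3\tau_0}p\to0$ uniformly. The oscillation of $\theta_n$ forces $H_{3\tau_0}p=q_{3\tau_0}=0$, so $p=q=0$.

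Given $\eps>0$, we can thus fix $Q=Q_n$ and $\delta>0$ such that $\|\Psi(w)-\Psi(w')\|<\eps$ whenever $w,w'\in K$ and $\|Qw-Qw'\|<\delta$. A partition of unity on $Q(K)$, followed by averaging over $G$, gives a continuous equivariant map $\widetilde\Psi:Q(K)\to Y_+$ with $\|\widetilde\Psi\circ Q-\Psi\|\le\eps$ on $K$.

\emph{Step 3: conclusion.} Choose $c$ with $\widetilde\Psi_1\widetilde\Psi_2>e^{2c}$. By \eqref{readout} there are $\tau\in(0,\tau_0)$ and $n$ such that $y:=J_n\circ\widetilde\Psi$ satisfies $\|\bH_\tau R_c(y)-\widetilde\Psi\|<\eps$ on $Q(K)$. Since $t-3\tau_0-\tau>2\tau_0$, \eqref{SW} and Corollary~\ref{trees} provide a word of this duration whose first component is as close to $y$ on $\{0\}\times Q(K)$ as we wish. We let it be preceded by a sufficiently accurate word from Step 2. Thus $y\circ Q$ is a uniform limit on $K$ of first components of words of duration $t-\tau$. By Lemma~\ref{words}, $\bH_\tau R_c(y\circ Q)$ is a uniform limit of step maps of duration $t$. It differs from $\Psi$ by at most $2\eps$.
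\end{proof}

For stability we also have to control derivatives. We use Nachbin's theorem \cite{Na}: a unital subalgebra of $C^1(M)$, where $M$ is a smooth finite-dimensional manifold, is dense in $C^1_{\rm loc}(M)$ if it separates points and no nonzero tangent vector annihilates it. A \emph{frame} on an invariant open set $\cV\subset Y_+$ is a smooth map $\kappa:\cV\to G$ with $\kappa(\gamma w)=\gamma\kappa(w)$. All elements of such a set are asymmetric.

\begin{prop}\label{C1}
Every $z\in\cO$ has an invariant open neighborhood $\cV\subset\cO$ with a frame $\kappa$ such that $\kappa(z)=\id$ and the following holds. If $z$ is smooth, $t>3\tau_0$ and $\tau>0$, then
\[
\cV\to C^1(\oO)^2,\qquad w\mapsto\kappa(w)\bH_\tau z,
\]
is a limit of maps $\bH_\tau\circ\Phi$ with step maps $\Phi$ of duration $t$.
\end{prop}

\begin{proof}
\emph{Step 1: a finite-dimensional system.} By Lemma~\ref{dense} there are points $x_1,\dots,x_n\in\Omega$ spanning $\R^N$ such that $(k_{\tau_0}(\cdot,x_j))_j$ is an embedding. The $G$-orbit of $(x_j)_j$ in $\Omega^n$ is a copy of $G$. Let $Z_0$ be an invariant tubular neighborhood of it on which the embedding property persists. The nearest point projection defines a smooth equivariant map $\kappa_0:Z_0\to G$. On $Z:=Z_0\times(0,\infty)^n$, with points $\zeta=(y_j,c_j)_j$, let $(\cB_s)_{s>2\tau_0}$ be generated by
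\begin{equation}\label{leaves}
c_j\,k_{s-2\tau_0}(\cdot,y_j),\qquad j=1,\dots,n.
\end{equation}
Its elements are smooth invariant functions on $Z\times\oO$, and $\cB_s(\zeta)$ is dense for $s\ge3\tau_0$.

We apply Lemma~\ref{rigid} with $\sigma=3\tau_0$ and $t_*=t$. For the generators \eqref{leaves}, the conclusion of (a) means that $y_j'=\gamma y_j$ and $c_j'=c_j$. Since $k_s(\gamma x,\gamma y)=k_s(x,y)$, the conclusion of (b) for $h=(\dot y_j,\dot c_j)_j$ gives
\[
\dot c_j\,k_{s-2\tau_0}(\cdot,y_j)+c_j\bigl(\dot y_j+\Xi(y_j)\bigr)\cdot\nabla_yk_{s-2\tau_0}(\cdot,y_j)=0 .
\]
By Lemma~\ref{dense}, $\dot c_j=0$ and $\dot y_j=-\Xi(y_j)$, so $(h,\xi)$ is tangent to a $G$-orbit. As $G$ acts freely on $Z$, Nachbin's theorem applies to $\cB_t$ on the manifold $(Z\times\Omega)/G$.

Let $f$ be a smooth invariant function on $Z\times\oO$ which vanishes outside $Z\times\Omega_0$, where $\Omega_0\Subset\Omega_1\Subset\Omega$ are invariant open sets. Let $Z'\subset Z$ be compact and invariant. There are $g_i\in\cB_t$ with $g_i\to f$ in $C^1$ on $Z'\times\overline{\Omega_1}$. By the Stone--Weierstrass theorem there is also $g\in\cB_t$ with $g>2$ on $Z'\times\overline{\Omega_0}$ and $g<1$ on $Z'\times(\oO\setminus\Omega_1)$. If $\chi$ is smooth with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, then
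\begin{equation}\label{nachbin}
\chi(g)g_i\to f\qquad\text{in $C^1$ on }Z'\times\oO.
\end{equation}

\emph{Step 2: the generators are writable.} Let $q^0=\log z_2$, let $E(q^0)$ be the embedding \eqref{defE}, and put $\eta_j=E(q^0)(x_j)$. Choose a ball $B_j\Subset\Omega$ around $x_j$ and a linear map $\pi_j:\R^m\to\R^N$ such that $\pi_jE(q^0)$ is a diffeomorphism near $\overline{B_j}$. Choose $\beta_j\in C_c^\infty(\R^m)$, equal to $1$ near $\eta_j$, with support disjoint from $E(q^0)(\oO\setminus B_j)$. For $q$ near $q^0$ there is exactly one point $y_j(q)\in\oO$ with
\[
E(q)(y_j)\in\operatorname{supp}\beta_j,\qquad\pi_j(E(q)(y_j)-\eta_j)=0.
\]
It depends smoothly on $q$, and $y_j(q^0)=x_j$. Put $c_j(q):=|\det\nabla(\pi_jE(q))(y_j(q))|^{-1}$. These formulas define a smooth equivariant map $\zeta:\cN\to Z$ on a small invariant neighborhood $\cN$ of $q^0$. Let $\rho_\delta$ be a mollifier on $\R^N$. By Lemma~\ref{past}, the families
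\[
H_{s-2\tau_0}\bigl[\beta_j(E(q))\,\rho_\delta\bigl(\pi_j(E(q)-\eta_j)\bigr)\bigr],\qquad s>2\tau_0,
\]
are writable. Taking $\pi_jE(q)$ as the variable of integration, we see that they converge to $c_j(q)k_{s-2\tau_0}(\cdot,y_j(q))$ as $\delta\to0$, together with their derivatives in $q$. So the generators \eqref{leaves}, composed with $\zeta$, are writable after $2\tau_0$. They are clearly analytic.

\emph{Step 3: conclusion.} Let $\cV:=\{(e^p,e^q)\in\cO:q\in\cN\}$ and $\kappa(e^p,e^q):=\kappa_0((y_j(q))_j)$. Suppose that $z$ is smooth and choose $c$ with $z_1z_2>e^{2c}$. For each $l$, \eqref{nachbin} applies to $f=J_l(\kappa_0z)$. By Corollary~\ref{trees}, the map $(p,q)\mapsto f(\zeta(q),\cdot)$ belongs to $\cP(0,t)$. The claim now follows from Lemma~\ref{words} and \eqref{readout}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\cO$ is open and dense, we may assume that $z$ is smooth and lies in $\cO$. Let $\cV$ and $\kappa$ be given by Proposition~\ref{C1}. We write $B_r$ for the closed ball of radius $r$ around $z$ in $Y$. Fix $r\in(0,\eps)$ such that $B_{3r}\subset\cV$ and $|\kappa-\id|<\eps$ on $B_{3r}$.

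The set $\cO$ is covered by countably many invariant open sets with frames, the first of which we take to be $\cV$. We make these sets disjoint and use the inner regularity of $\mathfrak m$. This gives disjoint compact invariant sets $C_0\subset\cV$ and $C_1,\dots,C_l\subset\cO\setminus\cV$ whose union $C$ has measure greater than $1-\eps$. Each $C_i$ lies in the domain of a frame $\kappa^i$, and $\kappa^0=\kappa$. For small $\tau\in(0,\tau_0)$ we have $\|\bH_\tau z-z\|<r/4$, hence $\bH_\tau B_r\subset B_{2r}$, and the compact invariant sets
\[
K_0:=G\,\overline{\bH_\tau B_r}\cup\bH_\tau C_0,\qquad K_i:=\bH_\tau C_i\quad(i\ge1)
\]
are disjoint and lie in the domains of the respective frames.

Apply Proposition~\ref{C0} to the map $\Psi(w)=\kappa^i(w)z$, $w\in K_i$. We obtain a step map $\Phi_1$ of duration $T/2-\tau$ which maps all $K_i$ into $\cV$ and satisfies $|\kappa\circ\Phi_1-\id|<\eps$ on $\overline{\bH_\tau B_r}$. Put $\Theta:=\Phi_1\circ\bH_\tau$ and $\lambda:=\kappa\circ\Theta$. Because $\bH_\tau$ is compact, the set
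\[
\{(\Theta(w),D\Theta(w)h):\ w\in B_r\cup C,\ \|h\|\le1\}
\]
is relatively compact in $\cV\times Y$. In particular $\lambda$ is Lipschitz on $B_r$. Now use Proposition~\ref{C1} with $t=T/2-\tau$, followed by Lemma~\ref{smooth}. We find coefficients satisfying \eqref{coef} whose period map has the form
\[
\Phi(w)=\lambda(w)\bH_\tau z+e(w),
\]
where the $C^1(\oO)^2$-valued map $e$ and its derivative are as small in norm on $B_r\cup C$ as we wish. We have $\|\gamma f-\gamma'f\|\le C_\Omega\|f\|_{C^1}|\gamma-\gamma'|$ for $\gamma,\gamma'\in G$. So we can arrange that
\begin{equation}\label{trap}
\mathcal K(w):=\lambda(w)^{-1}\Phi(w)=\bH_\tau z+\lambda(w)^{-1}e(w)\in B_{r/2}\qquad\text{for }w\in B_r\cup C,
\end{equation}
and that $\mathcal K$ has Lipschitz constant at most $\frac12$ on $B_r$.

Let $z^*\in B_{r/2}\cap C^1(\oO)^2$ be the fixed point of $\mathcal K$, let $\gamma_*=\lambda(z^*)$, and let $u^*$ be the solution starting at $z^*$. Then $\Phi(z^*)=\gamma_*z^*$. A symmetry of $u^*(t)$ would persist for all later times, while $u^*(kT)\in\cV$ is asymmetric. This proves (i).

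For $w\in B_r$ put $w_k=\mathcal K^k(w)$. By equivariance, $\Phi^k(w)=\gamma_kw_k$ with $\gamma_k=\lambda(w_0)\cdots\lambda(w_{k-1})$ and $\gamma_0=\id$. Moreover,
\[
|\gamma_{k+1}\gamma_*^{-k-1}-\gamma_k\gamma_*^{-k}|=|\lambda(w_k)-\gamma_*|\le C'2^{-k}\|w-z^*\|.
\]
Hence $\gamma_k\gamma_*^{-k}$ converges to some $\gamma\in G$ with $|\gamma-\id|\le2C'\|w-z^*\|$, and
\[
\|\Phi^k(w)-\gamma\Phi^k(z^*)\|\le C''2^{-k}\|w-z^*\|.
\]
The solution operators within one period are equivariant and uniformly Lipschitz on bounded sets. This gives (ii). It also gives (iii) with $\mathcal U:=\Phi^{-1}(G\operatorname{int}B_r)$, since this set contains $B_r\cup C$ by \eqref{trap}.
\end{proof}

\section{The Dirichlet case and other problems}\label{s:other}

\begin{proof}[Proof of Theorem~\ref{dirichlet}]
We keep the coefficients and the notation of the preceding proof. The first Dirichlet eigenfunction $\varphi_1>0$ of the convex domain $\Omega$ is $G$-invariant, and it is log-concave by \cite{BL}. Let $\beta$ be smooth, concave and nondecreasing, with $\beta(s)=\min\{s,0\}$ for $|s|\ge1$. For small $\delta>0$ set
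\[
\varphi:=\exp\beta\bigl(\log(\varphi_1/\delta)\bigr),\qquad V:=-\Delta\varphi/\varphi .
\]
Then $\varphi$ is log-concave, $0\le\varphi\le1$, $\varphi=1$ where $\varphi_1\ge e\delta$, and $\varphi=\varphi_1/\delta$ near $\partial\Omega$. In particular, $V$ is smooth on $\oO$. The substitution $u=\varphi\tilde u$ turns the Dirichlet problem into \eqref{LV}, with $\Delta$ replaced by $\mathcal L=\varphi^{-2}\operatorname{div}(\varphi^2\nabla\,\cdot)$ and with $b_i,\alpha_i$ multiplied by $\varphi$. The associated semigroup is $P_tf=\varphi^{-1}e^{t(\Delta_D+V)}(\varphi f)$, where $\Delta_D$ is the Dirichlet Laplacian. It is positive and fixes the constants, and $v=P_tf$ is smooth on $\oO$ for $t>0$.

By Bochner's formula and log-concavity, $Q=v^2+2(t-s)|\nabla v|^2$ satisfies $\partial_tQ\le\mathcal LQ$ for $t>s>0$. We compare $\varphi Q$ with $\|f\|^2\varphi$ in the Dirichlet problem and let $s\to0$. This gives
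\begin{equation}\label{grad}
\|\nabla P_tf\|\le(2t)^{-1/2}\|f\|.
\end{equation}
Let $\psi$ be a Neumann eigenfunction with eigenvalue $\Lambda$. By \eqref{grad},
\[
\frac{d}{dt}\int_\Omega v\psi\varphi^2=-\int_\Omega\nabla v\cdot\nabla\psi\,\varphi^2=-\Lambda\int_\Omega v\psi\varphi^2+o(1)(1+t^{-1/2})\|f\|
\]
as $\delta\to0$. Hence each Fourier coefficient of $P_tf-H_tf$ tends to zero, uniformly for $\|f\|\le1$. These functions are uniformly Lipschitz, so $\|P_t-H_t\|_{X\to X}\to0$ for every $t>0$. We also have $\|H_t(1-\varphi)\|\to0$.

The maximum principle bounds $\tilde u$ on $[0,T]$ independently of $\delta$. By Duhamel's formula, dominated convergence and Gronwall's inequality, the period map $\Phi_\delta$ for $\tilde u$ converges to $\Phi$ uniformly on bounded subsets of $Y_+$. In view of \eqref{trap}, for small $\delta$ the open set $\Phi_\delta^{-1}(G\operatorname{int}B_r)$ contains $GB_r\cup C$. For data in this set we have $\tilde u(kT)\in GB_r$ for all $k\ge1$, and this sequence is precompact by \eqref{grad}. Every element of $\omega(u)$ is therefore the value, at a time in $[0,T]$, of a solution starting in $\varphi\,GB_r$. At time $T$ that solution lies in $\varphi\,GB_r$ and is asymmetric. So it is asymmetric at all earlier times as well.
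\end{proof}

\begin{remark}
(i) The proof of Lemma~\ref{smooth} shows that $a_1$ and $a_2$ can be taken constant in all three theorems.

(ii) Our method gives no useful bound for the size of the coefficients. The reaction cannot be weak compared with diffusion, since solutions then become homogeneous, as in \cite{CHS}. It would be interesting to relate the complexity of a shape to the size of the coefficients needed to sustain it.

(iii) We do not know whether one can achieve $\mathfrak m(\mathcal U)=1$ for general $\mathfrak m$ in Theorem~\ref{main}, or $\gamma_*=\id$ when $G$ is infinite. We also leave open whether Theorem~\ref{dirichlet} has an analogue without the boundary layer term.
\end{remark}

\section{Appendix}

We prove here that almost all data are resolving.

\begin{proof}[Proof of Lemma~\ref{generic}]
Fix $s\in\{\tau_0,4\tau_0\}$ and $m=2N+1$. A map in $\cD^m$ is an embedding unless it is annihilated by a functional $\Lambda$ of one of two types: $\Lambda f=f(x)-f(y)$ with $x\ne y$, or the derivative along a nonzero tangent vector of $\widehat\Omega$. If we treat interior and boundary points separately, these functionals are parametrized by finitely many manifolds of dimension at most $2N$. On each of them consider the smooth map
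\[
F(q,\Lambda):=\bigl(\Lambda H_{\tau_0}[(q_s)^j]\bigr)_{j=1}^m\in\R^m .
\]
We have $\Lambda H_{\tau_0}f=\int_\Omega k_\Lambda f$, where $k_\Lambda$ is real analytic in $\Omega$, and $k_\Lambda\not\equiv0$ by Lemma~\ref{dense}.

Let $q$ be nonconstant. If $(c_j)_j$ is orthogonal to the range of $D_qF(q,\Lambda)$, then
\[
k_\Lambda\sum_{j=1}^mjc_j(q_s)^{j-1}\equiv0,
\]
because the heat flow has dense range. Both factors are analytic and $q_s$ is nonconstant, so all $c_j$ vanish. Thus $D_qF(q,\Lambda)$ is onto, and it is already onto on $X_d:=\operatorname{span}\{h_1,\dots,h_d\}$ for some $d$.

Let $\Sigma_d$ be the set of those $q$ for which there is $\Lambda$ such that $F(q,\Lambda)=0$ and $D_qF(q,\Lambda)|_{X_d}$ is onto. This is an $F_\sigma$ set. Its intersection with any translate of $X_d$ is the projection of finitely many smooth manifolds of dimension at most $d+2N-m<d$, so it is Lebesgue null. By Fubini's theorem, $q+h$ almost surely lies in no $\Sigma_d$, and it is almost surely nonconstant. Hence almost surely $F(q+h,\Lambda)\ne0$ for all $\Lambda$ and both values of $s$. This means that $(e^p,e^{q+h})\in\cO$. For the last assertion, let the $\xi_n$ be uniformly distributed on sufficiently small intervals around $0$.
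\end{proof}

\end{document}
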